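\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\nin}{\par\noindent}
\newcommand{\bs}{\par\bigskip}
\newcommand{\ms}{\par\medskip}
\newcommand{\sk}{\par\smallskip}
\newcommand{\A}{{\mathbf A}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\F}{{\mathbf F}}
\newcommand{\LL}{{\mathbf L}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\Si}{\Sigma}
\newcommand{\Yt}{\widetilde{Y}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sing}{Sing}

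\begin{document}
\title[Poles of motivic zeta functions]
{Poles of motivic zeta functions not detected\\
by the Hodge and $p$-adic realizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We construct isolated complete intersection singularities of every
dimension, and also homogeneous hypersurface singularities, whose
motivic zeta function has a pole which is lost both in the Hodge zeta
function and in the $p$-adic zeta functions for almost all $p$.
We prove that the presence of a given pole is not a constructible
condition in algebraic families. So the poles can change in a
$\mu$-constant family with a simultaneous log resolution, and no
criterion using only the discrete data of a resolution determines them
in general. The same construction gives a pole of the $p$-adic zeta
function which disappears exactly at the supersingular primes of an
elliptic curve, up to finitely many exceptions.
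\end{abstract}
\maketitle

\centerline{\bf Introduction}

\bs\nin
Let $\fc$ be a nonzero ideal of $\C[x_1,\dots,x_n]$ vanishing at the
origin, for instance the ideal generated by one polynomial $f$.
Set $\M:=K_0({\rm Var}_{\C})[\LL^{-1}]$ with $\LL:=[\A^1]$.
Let $\X_m$ be the variety of the jets $x\in(t\,\C[t]/t^{m+1})^n$ along
which $\fc$ has order exactly $m$. The (local, naive) motivic zeta
function of Denef and Loeser [DL2] is
$$Z_{\fc}(T):=\sum_{m\ge 1}\,[\X_m]\,\LL^{-n(m+1)}\,T^m\in\M[[T]].$$
Its image by the Hodge--Deligne polynomial
$\M\to\Z[u^{\pm1},v^{\pm1}]$ is the Hodge zeta function.
For an $\M$-algebra $A$ and $s_0\in\Q$, let $A[T]_{s_0}\subset A[[T]]$
be the subring generated by $A[T]$ and the series
$$(1-\LL^{-a}T^b)^{-1}\qquad(a,b\in\Z_{>0},\ -a/b\ne s_0).$$
We call $s_0$ a {\it pole} of the motivic or Hodge zeta function if
this function does not belong to $A[T]_{s_0}$, where $A=\M$ or
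$\Z[u^{\pm1},v^{\pm1}]$ respectively.

Assume for a moment that $\fc$ has generators $h_j$ with rational
coefficients. For a finite extension $F$ of $\Q_p$ and a
Schwartz--Bruhat function $\Phi$ on $F^n$, there is the $p$-adic zeta
function of Igusa
$$Z^F_{\fc,\Phi}(s):=\int_{F^n}\Phi(x)\,\max\nolimits_j|h_j(x)|^s\,dx.$$
We write $Z^F_{\fc}(s)$ if $\Phi$ is the characteristic function of the
residue class of the origin. For almost all $p$, this is obtained from
$Z_{\fc}(T)$ by counting points over the residue field.
\sk
The monodromy conjecture predicts that the poles of these functions give
eigenvalues of local monodromies. A log resolution provides finitely
many candidate poles, and most of them cancel. So one would like to know
which of them survive, and whether the different versions of the
conjecture are about the same numbers. By the {\it discrete data} of a
log resolution we mean the multiplicities and the discrepancies of the
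divisors, their dual complex, and the diffeomorphism types and Hodge
numbers of their intersections.
\ms\nin
{\bf Question~1.} (a) Is every pole of $Z_{\fc}(T)$ a pole of the Hodge
zeta function? If $\fc$ is defined over $\Q$, is it the real part of a
pole of some $Z^F_{\fc}(s)$ for infinitely many $p$?
\sk\nin
(b) Are the poles of $Z_{\fc}(T)$ determined by the discrete data of a
log resolution?
\ms
The known criteria for poles are of the type asked for in (b).
For plane curves the poles are read off from the resolution graph, see
[Ve], [RV]. Rodrigues [Ro] gave geometric criteria for the poles of
order $n$ and $n-1$ of the Hodge and motivic zeta functions of a
polynomial in $n$ variables. The largest pole [NX] and the remarkable
poles of [BLSZ] are computed from the multiplicities and discrepancies.
The strong monodromy conjecture has recently been proved for the poles of
order at least $n-1$ in [Es], and for the remarkable poles in [BSZ].
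On the other hand, the passage to Euler characteristics, that is, to the
topological zeta function of [DL1], can destroy a pole; see [FV] for an
example. We know of no earlier example where a pole is destroyed by the
Hodge realization. The first result of this paper answers both parts of
(a) in the negative.
\ms\nin
{\bf Theorem~1.} {\it For any $\ell\ge 0$, there are an ideal $\fc$ over
$\Q$ defining an isolated complete intersection singularity of dimension
$\ell$ and a pole $s_0$ of $Z_{\fc}(T)$ with the following properties.
\sk\nin
{\rm (i)} The number $s_0$ is not a pole of the Hodge zeta function.
\sk\nin
{\rm (ii)} For almost all $p$, any finite extension $F$ of $\Q_p$, and
any $\Phi$, the function $Z^F_{\fc,\Phi}(s)$ has no pole with real part
$s_0$.
\sk\nin
There are also a homogeneous polynomial $f$ over $\Q$ and a pole of
$Z_f(T)$ for which {\rm (i)} holds, and {\rm (ii)} holds for
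$Z^F_f(s)$.}
\ms
The answer to (b) is negative as well, and it is not improved by adding
to the discrete data any invariant which is constructible in algebraic
families.
\ms\nin
{\bf Theorem~2.} {\it For any $\ell\ge 0$, there are a number
$s_0\in\Q$ and an algebraic family of ideals $\fc_{\la}$ defining
isolated complete intersection singularities of dimension $\ell$,
parametrized by a smooth irreducible variety $S$, such that
$$\{\la\in S\mid s_0\hbox{ is a pole of }Z_{\fc_{\la}}(T)\}$$
and its complement are both Zariski-dense in $S$. The family can be
chosen to be $\mu$-constant and to have a simultaneous log resolution.
There is also a family of homogeneous polynomials with a simultaneous
log resolution and the same density property.}
\ms
For the $p$-adic zeta functions we get the following.
\ms\nin
{\bf Theorem~3.} {\it Let $\ell\ge 0$, and let $C$ be an elliptic curve
over $\Q$ without complex multiplication. Each of the following holds
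for some ideal $\fc$ over $\Q$ defining an isolated complete
intersection singularity of dimension $\ell$ and some $s_0\in\Q$.
\sk\nin
{\rm (i)} For almost all $p$, the function $Z_{\fc}^{\Q_p}(s)$ has a
pole with real part $s_0$ if and only if $C$ has ordinary reduction at
$p$. In particular, the primes where the pole is absent form an infinite
set of density zero.
\sk\nin
{\rm (ii)} The number $s_0$ is a pole of $Z_{\fc}^{\Q_p}(s)$ for a set of
primes of positive density, but it is not a pole of the Hodge zeta
function.
\sk\nin
Each assertion holds also for some homogeneous polynomial.}
\ms
It is well known that the {\it coefficients} of $p$-adic zeta functions
may involve the number of points of an elliptic curve, see [De] and, for
zeta functions of groups, [dS]. In Theorem~3 this number decides the
{\it existence} of a pole. All three theorems come from the next one,
which realizes the difference of two varieties as a residue.
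\ms\nin
{\bf Theorem~4.} {\it Let $V$, $W$ be nonempty smooth projective
varieties of the same pure dimension over a subfield $K$ of $\C$, and
let $\ell\ge 0$. Set $\de:=[V]-[W]\in\M$. There is an ideal $\fc$ over
$K$ defining a complete intersection of dimension $\ell$ which is smooth
outside the origin, and there is $s_0\in(-1,0)\cap\Q$, such that
$$Z_{\fc}(T)-\de\,G(T)\in\M[T]_{s_0},
\leqno(0.1)$$
where $G(T)\in\Z[\LL^{\pm1}][[T]]$ is a rational function of $\LL$, $T$
with a simple pole at $T=\LL^{-s_0}$.

Assume $K=\Q$. For almost all $p$ and any finite extension $F$ of $\Q_p$
with residue field $\F_q$, the function $Z^F_{\fc}(s)$ has a pole at
$s_0$ if $\#V(\F_q)\ne\#W(\F_q)$, and has no pole with real part $s_0$
otherwise.

The same assertions hold with $\fc$ replaced by a suitable homogeneous
polynomial $f$ over $K$, and $s_0$ by a suitable negative integer.}
\ms
The proof uses the jets of quadrics with one node. A node contributes to
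the class of the $m$-th jet scheme a term which is exponential in $m$ and
has a {\it negative} coefficient, so that a product of two nodes
contributes a positive one. For suitable dimensions the two terms are
exactly opposite. We multiply them by $W$ and $V$ respectively, and
gather them at one point by means of a cone.

The embedding dimensions in our examples are large, and the
hypersurfaces have non-isolated singularities. We do not settle
Question~1 for isolated hypersurface singularities, and we do not obtain
a counterexample to the monodromy conjecture, see Remarks~(4.4).
\sk
Section~1 contains the facts on zeta functions which are needed later.
Section~2 is devoted to the calculation of jets and to the proof of
Theorem~4. Section~3 treats the classes of elliptic curves and their
products in $\M$. Theorems~1--3 are deduced in Section~4.

\bs\bs
\centerline{\bf 1. Zeta functions and log resolutions}

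\bs\nin
We fix here the notation, state the formulas of Denef and Loeser, and
give a test for poles.
\ms\nin
{\bf 1.1.~Jets and arcs.}
Set $R_m:=\C[t]/t^m$ for $m\ge 1$. For a scheme $Y$ of finite type over
$\C$, we view $Y(R_m)$ as a variety. If a set of arcs in $\C[[t]]^n$ is
the inverse image of a constructible subset $\Omega\subset R_m^n$, its
measure is $[\Omega]\,\LL^{-nm}\in\M$. Multiplication by $t^j$
multiplies the measure by $\LL^{-nj}$. The coefficient of $T^m$ in
$Z_{\fc}(T)$ is the measure of the set of arcs $x$ with $\ord x\ge 1$
and $\ord\fc(x)=m$.

\ms\nin
{\bf 1.2.~Formulas using a log resolution.}
Let $\pi:\Yt\to\A^n$ be a log resolution of $\fc$ which is an
isomorphism outside the zero locus of $\fc$. Write
$$\fc\,\OO_{\Yt}=\OO_{\Yt}\bigl(-\textstyle\sum_iN_iD_i\bigr),\qquad
K_{\Yt/\A^n}=\textstyle\sum_i(\nu_i-1)D_i,$$
and set $D_I^{\circ}:=\bigcap_{i\in I}D_i\setminus\bigcup_{i\notin I}D_i$.
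By [DL2] (see [VZ] for ideals) we have
$$Z_{\fc}(T)=\LL^{-n}\sum_I\,\bigl[D_I^{\circ}\cap\pi^{-1}(0)\bigr]
\prod_{i\in I}\frac{(\LL-1)\,\LL^{-\nu_i}T^{N_i}}
{1-\LL^{-\nu_i}T^{N_i}}.
\leqno(1.2.1)$$
Assume $\fc$ and $\pi$ are defined over $\Q$. Then, for almost all $p$
and any finite extension $F$ of $\Q_p$ with residue field $\F_q$, the
function $Z^F_{\fc}(s)$ is given by the same formula with $\LL=q$,
$T=q^{-s}$, where the $\F_q$-points of $\pi^{-1}(0)$ are counted
according to the divisors passing through them, see [De], [VZ].

\ms\nin
{\bf 1.3.~Lemma.} {\it Assume $(0.1)$ holds with $G(T)$ as in
Theorem~$4$.
\sk\nin
{\rm (i)} If $\de=0$, then $s_0$ is not a pole of $Z_{\fc}(T)$. If the
Hodge--Deligne polynomial of $\de$ vanishes, then $s_0$ is not a pole of
the Hodge zeta function.
\sk\nin
{\rm (ii)} Assume there is an additive map $\rho:\M\to\Z[w^{\pm1}]$ with
$\rho(\LL\,a)=w\,\rho(a)$ for all $a\in\M$, and $\rho(\de)\ne 0$. Then
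$s_0$ is a pole of $Z_{\fc}(T)$.}

\ms\nin
{\it Proof.} The assertion (i) is immediate from (0.1). For (ii), apply
$\rho$ to each coefficient of a power series. This operation is linear
over $\Z[\LL^{\pm1}][[T]]$, where $\LL$ is identified with $w$. So it
sends any element of $\M[T]_{s_0}$ to a rational function whose
denominator is a product of factors $1-w^{-a}T^b$ with $a+bs_0\ne 0$.
Such a function is regular at $T=w^{-s_0}$, whereas $\rho(\de)\,G(T)$ is
not. Hence $Z_{\fc}(T)\notin\M[T]_{s_0}$, and Lemma~(1.3) is proved.

\bs\bs
\centerline{\bf 2. Jets of nodal quadrics and cones}

\bs\nin
The aim of this section is the proof of Theorem~4.
\ms\nin
{\bf 2.1.~Normalized jet classes.}
For a variety $Y$ of pure dimension and $m\ge 1$, set
$$J_m(Y):=[Y(R_m)]\,\LL^{-(m-1)\dim Y}\in\M.$$
This is multiplicative for products, and additive for disjoint unions
of varieties of the same dimension. The jets whose base point lies in a
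subvariety $Y'$ of the smooth locus contribute $[Y']$. In particular,
$J_m(Y)=[Y]$ if $Y$ is smooth.

For $k\ge 1$, let $Q_k\subset\A^{2k+2}$ be the quadric cone
$\sum_{i=0}^ka_ib_i=0$, and let $\overline{Q}_k$ be its closure in
$\PP^{2k+2}$. Set
$$P_k:=\overline{Q}_k\times\PP^{k-1}.$$
This is a projective local complete intersection of dimension $3k$, and
its singular locus has codimension $2k+1$.

\ms\nin
{\bf 2.2.~Lemma.} {\it There is $p_k\in\M$, independent of $m$, with}
$$J_m(P_k)=p_k-\LL^{k(2-m)}\qquad(m\ge 1).
\leqno(2.2.1)$$

\nin
{\it Proof.} We stratify $Q_k(R_m)$ by the order $i$ of the vector
$a=(a_0,\dots,a_k)\in R_m^{k+1}$. For $a=0$ there is no condition on
$b$. For $0\le i<m$, the vectors $a$ of order $i$ have class
$(\LL^{k+1}-1)\LL^{(k+1)(m-i-1)}$. Over them the linear map
$b\mapsto\sum_ja_jb_j$ has image $t^iR_m$, so that its kernel is a
vector bundle of rank $km+i$. Dividing by $\LL^{(2k+1)(m-1)}$, we obtain
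$$J_m(Q_k)=\LL^{2k+1-km}+(\LL^{k+1}-1)\sum_{i=0}^{m-1}\LL^{k-ki},$$
and hence
$$J_{m+1}(Q_k)-J_m(Q_k)=(\LL-1)\,\LL^{k-km}.$$
The last formula holds also for $\overline{Q}_k$, since this is smooth
along $\overline{Q}_k\setminus Q_k$. Multiplying by $[\PP^{k-1}]$, we
get
$$J_{m+1}(P_k)-J_m(P_k)=(\LL^k-1)\,\LL^{k-km}
=\LL^{k(2-m)}-\LL^{k(1-m)}.$$
Thus $J_m(P_k)+\LL^{k(2-m)}$ does not depend on $m$, as asserted.

\ms\nin
{\bf 2.3.~Construction.}
Let $V$, $W$, $\ell$, $\de$ be as in Theorem~4. Choose $k\ge 1$ with
$2k+1\ge\ell$, and set
$$B:=(V\times P_k\times P_k)\sqcup(W\times P_{2k}).$$
This is a projective local complete intersection of pure dimension
$\dim V+6k$, and $\Sing B$ has codimension $2k+1$ in $B$. By (2.2.1),
$$\aligned J_m(B)&=[V]\bigl(p_k-\LL^{k(2-m)}\bigr)^2+
[W]\bigl(p_{2k}-\LL^{2k(2-m)}\bigr)\\
&=\bigl(p_k^2[V]+p_{2k}[W]\bigr)-2p_k\LL^{2k}[V]\,\LL^{-km}
+\de\,\LL^{4k}\,\LL^{-2km}.\endaligned
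\leqno(2.3.1)$$
Take a closed embedding $B\subset\PP^{n-1}$ over $K$, and let $c\ge 1$
be its codimension. Set
$$\ga_i:=c+ik\qquad(i=0,1,2).$$
Choose an integer $d>n+\ga_2$ and forms
$g_1,\dots,g_r\in K[x_1,\dots,x_n]$ of degree $d$ which generate the
ideal sheaf of $B$. With $\fm:=(x_1,\dots,x_n)$, define
$$\fa:=(g_1,\dots,g_r),\qquad\fb:=\fa+\fm^{d+1},\qquad
f:=\sum_{j=1}^ry_j\,g_j(x).$$
Here $f$ is a homogeneous polynomial in the $n+r$ variables $x$, $y$.

For $m\ge 0$, let $u_m$ be the measure of the set of arcs $x$ with
$\ord x=0$ and $\ord\fa(x)\ge m$. Then $u_0=1-\LL^{-n}$. For $m\ge 1$,
the truncations of these arcs modulo $t^m$ form a Zariski-locally
trivial bundle over $B(R_m)$ whose fiber is the group of units of $R_m$.
Since $\dim B=n-1-c$, this gives
$$u_m=(\LL-1)\,\LL^{m-1}\,[B(R_m)]\,\LL^{-nm}
=(\LL-1)\,\LL^{c-n-cm}\,J_m(B).$$
Together with (2.3.1), it implies
$$U(T):=\sum_{m\ge 1}u_mT^m=\sum_{i=0}^2\beta_i\,
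\frac{\LL^{-\ga_i}T}{1-\LL^{-\ga_i}T}\quad\hbox{with}\quad
\beta_2=(\LL-1)\,\LL^{4k+c-n}\,\de,
\leqno(2.3.2)$$
for some $\beta_0,\beta_1\in\M$.

\ms\nin
{\bf 2.4.~Proposition.} {\it Set $\xi:=\LL^{-n}T^d$. In $\M[[T]]$ we have}
$$Z_{\fa}(T)=\frac{\xi}{1-\xi}\,\bigl(u_0+(1-T^{-1})\,U(T)\bigr),
\leqno(2.4.1)$$
$$Z_{\fb}(T)=\frac{1}{1-\xi}\,\bigl(u_0\,\xi+(1-T^{-1})\,U(\xi T)\bigr),
\leqno(2.4.2)$$
$$Z_f(T)=\frac{\LL^{-r}(1-\LL^{-1})\,T}{1-\LL^{-1}T}\,Z_{\fa}(T).
\leqno(2.4.3)$$

The relation (2.4.3) is the local form of a formula of
Musta\c{t}\u{a} [Mu], and (2.4.2) is an analogue for ideals of the
formula for superisolated singularities in [ACLM].

\ms\nin
{\it Proof.} An arc $x$ of order $j\ge 1$ is written as $t^jx'$ with
$\ord x'=0$, and then
$$\ord\fa(x)=dj+\ord\fa(x'),\qquad
\ord\fb(x)=dj+\min\bigl(\ord\fa(x'),j\bigr).$$
Only finitely many $j$ contribute to a given power of $T$. So
$$Z_{\fa}(T)=\sum_{j\ge 1}\xi^j\sum_{m\ge 0}(u_m-u_{m+1})T^m,$$
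which is (2.4.1). In the same way,
$$\aligned Z_{\fb}(T)&=\sum_{j\ge 1}\xi^j\Bigl(\sum_{m=0}^{j-1}
(u_m-u_{m+1})T^m+u_jT^j\Bigr)\\
&=\sum_{j\ge 1}\xi^j\Bigl(u_0+(1-T^{-1})\sum_{m=1}^ju_mT^m\Bigr),
\endaligned$$
and (2.4.2) is obtained by exchanging the two summations.

For (2.4.3), fix $m$, and consider the jets $x\in(tR_{m+1})^n$ with
$\ord\fa(x)=i$. If $i\ge m$, then $f(x,y)$ has order greater than $m$
for all $y\in(tR_{m+1})^r$. If $i<m$, the map $y\mapsto f(x,y)$ is
linear with image $t^{i+1}R_{m+1}$. The conditions $\ord f\ge m$ and
$\ord f\ge m+1$ then define vector subbundles of codimension $m-i-1$ and
$m-i$. Hence the condition $\ord f=m$ on $y$ multiplies the measure by
$\LL^{-r}(1-\LL^{-1})\LL^{-(m-i-1)}$. Summing over $i$ and $m$, we get
(2.4.3), and Proposition~(2.4) is proved.

\ms
The ideal $\fb$ defines a fat point. We can pass from it to a complete
intersection without changing the part of the zeta function which comes
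from $\Sing B$.

\ms\nin
{\bf 2.5.~Proposition.} {\it Let $\fc$ be generated by $n-\ell$ general
linear combinations of the $g_j$ and of the monomials of degree $d+1$.
Then $\fc$ defines a complete intersection of dimension $\ell$ which
contains the origin and is smooth outside it. Moreover,
$Z_{\fc}(T)-Z_{\fb}(T)$ belongs to the ring generated over $\M[T]$ by
the inverses of}
$$1-\LL^{-n}T^d,\qquad 1-\LL^{-n-c}\,T^{d+1},\qquad
1-\LL^{-(n-\ell)}\,T.
\leqno(2.5.1)$$

\nin
{\it Proof.} Let $Y_1\to\A^n$ be the blow-up of the origin, with
exceptional divisor $D=\PP^{n-1}$. We have
$$\fb\,\OO_{Y_1}={\mathcal I}_B\cdot\OO_{Y_1}(-dD),$$
where ${\mathcal I}_B$ is the ideal sheaf in $Y_1$ of $B\subset D$.
Let $Y\to Y_1$ be the blow-up of ${\mathcal I}_B$, and let
$\Si\subset Y$ be the inverse image of $\Sing B$. Since $B$ is a local
complete intersection of codimension $c+1$ in $Y_1$, the exceptional
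divisor of this blow-up is a $\PP^c$-bundle over $B$. Thus
$$\dim\Si=c+\dim\Sing B=n-2k-2<n-\ell.
\leqno(2.5.2)$$
The open subset $Y\setminus\Si$ is smooth, and the inverse image of the
origin in it is a divisor with simple normal crossings. This consists of
the proper transform $D_0$ of $D$ and of the smooth, possibly
disconnected divisor $D_1$ lying over $B$. Their numerical data
$(N,\nu)$ for $\fb$ are respectively
$$(d,n)\quad\hbox{and}\quad(d+1,n+c).$$

The chosen generators of $\fb$ generate the invertible sheaf
$\fb\,\OO_Y$, and so define a linear system without base points on $Y$.
We have $\fc\,\OO_Y={\mathcal I}_{\Ga}\cdot\fb\,\OO_Y$, where $\Ga$ is
the intersection of $n-\ell$ general members of this system. By (2.5.2)
and the theorem of Bertini, the following holds:
$$\aligned&\hbox{$\Ga$ does not meet $\Si$, it is smooth of codimension
$n-\ell$,}\\
&\hbox{and it is transversal to $D_0$, $D_1$ and $D_0\cap D_1$.}
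\endaligned
\leqno(2.5.3)$$
As $Y\to\A^n$ is an isomorphism outside the origin, this proves the first
assertion.

Choose a log resolution $\Yt\to\A^n$ of $\fb$ which factors through $Y$
and is an isomorphism over $Y\setminus\Si$. Let $\Yt'$ be the blow-up of
$\Yt$ along $\Ga$. By (2.5.3) this is a log resolution of $\fc$. The
divisors of $\Yt$ have the same numerical data for $\fb$ and $\fc$, and
the new exceptional divisors have the data $(1,n-\ell)$ for $\fc$.
Apply (1.2.1) to $\fb$ on $\Yt$, and to $\fc$ on $\Yt'$. The
contributions of $\Yt\setminus\Ga$ to the two formulas are equal. The
remaining contributions involve only the components of $D_0$, $D_1$, and
the new exceptional divisors. So the second assertion is proved.

\ms\nin
{\bf 2.6.~Proof of Theorem~4.}
The linear combinations in Proposition~(2.5) can be taken with rational
coefficients, so that $\fc$ is defined over $K$. Set
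$$s_0:=-\frac{n+\ga_2}{d+1}\in(-1,0).$$
This is different from $-(n+\ga_i)/(d+1)$ for $i=0,1$, and from the
integer $-(n-\ell)$. It is also different from $-n/d$, since
$n\ne d\ga_2$. By Proposition~(2.5), we have therefore
$Z_{\fc}(T)-Z_{\fb}(T)\in\M[T]_{s_0}$. Substituting (2.3.2) in (2.4.2),
we get (0.1) with
$$G(T)=\frac{(\LL-1)\,\LL^{4k+c-n}\,(1-T^{-1})}{1-\LL^{-n}T^d}\cdot
\frac{\LL^{-n-\ga_2}\,T^{d+1}}{1-\LL^{-n-\ga_2}\,T^{d+1}}.
\leqno(2.6.1)$$
At $T=\LL^{-s_0}$ the first factor is finite and nonzero, and the second
has a simple pole.

For the polynomial $f$, set $s_0:=-\ga_2$. This is different from $-1$,
$-n/d$, $-\ga_0$ and $-\ga_1$. By (2.3.2), (2.4.1) and (2.4.3), the
formula (0.1) holds for $Z_f(T)$ with
$$G(T)=\frac{(\LL-1)^2\,\LL^{4k+c-2n-r-1}\,(T-1)\,T^d}
{(1-\LL^{-1}T)(1-\LL^{-n}T^d)}\cdot
\frac{\LL^{-\ga_2}T}{1-\LL^{-\ga_2}T},
\leqno(2.6.2)$$
which has a simple pole at $T=\LL^{\ga_2}$.

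Assume now $K=\Q$. After inverting finitely many primes, $V$ and $W$
have smooth projective models, and the $g_j$ define in $\PP^{n-1}$ the
corresponding model of $B$. Let $p$ be none of these primes, and let
$\OO_F$ be the ring of integers of $F$ with uniformizer $\varpi$.
In (2.1--4) replace $R_m$ with $\OO_F/\varpi^m$, and classes with
cardinalities. These calculations use only the lifting of smooth points,
which is Hensel's lemma, and the sizes of the images of linear maps,
which are the same as before with $\LL=q$. So (2.3.2) and (2.4.1--3)
hold for the $p$-adic zeta functions with
$$\LL=q,\qquad T=q^{-s},\qquad\de=\#V(\F_q)-\#W(\F_q).$$
The resolutions in (2.5) can be taken over $\Q$. Excluding finitely many
more primes, we see by (1.2) that $Z^F_{\fc}(s)-Z^F_{\fb}(s)$ has only
the denominators (2.5.1). In both cases the zeta function is thus the
sum of $\de\,G(q^{-s})$ and of a function with no pole on the line
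${\rm Re}\,s=s_0$. The first factors in (2.6.1--2) remain finite and
nonzero at $s=s_0$ for any $q>1$. Theorem~4 follows.

\bs\bs
\centerline{\bf 3. Classes of elliptic curves and their products}

\bs\nin
To apply Theorem~4, we need cases where $\de$ is nonzero in the sense of
Lemma~(1.3)(ii), and many cases where it vanishes.
\ms\nin
{\bf 3.1.~An additive invariant.}
We use the theorem of Bittner [Bi]: the group $K_0({\rm Var}_{\C})$ is
generated by the classes of smooth projective varieties, with the
relations $[\emptyset]=0$ and
$$[{\rm Bl}_{Y'}Y]+[Y']=[Y]+[E],$$
where $Y'\subset Y$ is a smooth closed subvariety and $E$ is the
exceptional divisor. The idea of combining it with integral cohomology
is due to Ekedahl [Ek]. Integral Hodge structures are used in this way to
distinguish isogenous abelian varieties by Efimov [Ef]; see also [Po] for
an argument before the inversion of $\LL$. We need only the following
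simple version.

Let $C$ be a complex elliptic curve without complex multiplication, and
set $H:=H^1(C,\Z)$, so that $\End(H)=\Z$ for the Hodge structure $H$.
For a torsion-free integral Hodge structure $H'$ of weight $1$, let
$e(H')$ be the rank over $\F_2$ of the reduction of the composition
pairing
$$\Hom(H',H)\times\Hom(H,H')\to\End(H)=\Z.$$
It is additive for direct sums. For a smooth projective variety $Y$, set
$$\rho_C(Y):=\sum_{i\ge 0}e\bigl(H^{2i+1}(Y,\Z)(i)/{\rm torsion}\bigr)
\,w^i.$$

\ms\nin
{\bf 3.2.~Proposition.} {\it The function $\rho_C$ extends to an additive
map $\M\to\Z[w^{\pm1}]$ satisfying $\rho_C(\LL\,a)=w\,\rho_C(a)$. We have
$\rho_C(C)=1$. Moreover, $\rho_C(C')=0$ for an elliptic curve $C'$ if
there is an isogeny $C\to C'$ of degree $2$, or if $C'$ is not isogenous
to $C$.}

\ms\nin
{\it Proof.} The formulas for the cohomology of a blow-up and of a
projective bundle give isomorphisms of integral Hodge structures
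$$H^j({\rm Bl}_{Y'}Y,\Z)\oplus H^j(Y',\Z)\cong
H^j(Y,\Z)\oplus H^j(E,\Z).$$
So $\rho_C$ is defined on $K_0({\rm Var}_{\C})$. Since
$\rho_C(Y\times\PP^1)=(1+w)\rho_C(Y)$, we have
$\rho_C(\LL\,a)=w\,\rho_C(a)$, and $\rho_C$ extends to $\M$.

Clearly $\rho_C(C)=1$. If $\varphi:C\to C'$ has degree $2$, then
$\Hom(C,C')$ and $\Hom(C',C)$ are free of rank $1$. They are generated by
$\varphi$ and its dual, because the degree is a quadratic function and
$2$ is square-free. The composition of these generators is $2$, so that
the pairing vanishes modulo $2$. In the non-isogenous case the two groups
are zero. This proves Proposition~(3.2).

\ms\nin
{\bf 3.3.~Lemma.} {\it The points $(j(C_1),j(C_2),j(C_3),j(C_4))$, where
the $C_i$ are complex elliptic curves with
$C_1\times C_2\cong C_3\times C_4$, are Zariski-dense in $\A^4$.}

\ms\nin
{\it Proof.} Set $C_{\tau}:=\C/(\Z+\tau\Z)$ for $\tau$ in the upper half
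plane. Let $a$, $b$ be coprime positive integers. By the theory of
elementary divisors, some element of ${\rm GL}_2(\Z)$ sends
$a\Z\oplus b\Z$ onto $\Z\oplus ab\Z$. It sends the lattice
$\Z^2+\tau(a\Z\oplus b\Z)$ in $\C^2$ onto $\Z^2+\tau(\Z\oplus ab\Z)$,
and we get the classical isomorphism
$$C_{a\tau}\times C_{b\tau}\cong C_{\tau}\times C_{ab\tau}.$$

Let $\Psi$ be a nonzero polynomial in four variables. Take $a$ greater
than its degree in each variable, and set $b:=a^2+1$. On substituting
$\bigl(j(a\tau),j(b\tau),j(\tau),j(ab\tau)\bigr)$, the monomial with
exponents $(i_1,i_2,i_3,i_4)$ becomes a Laurent series in
$e^{2\pi i\tau}$ with a pole of order
$$i_3+a\,i_1+b\,(i_2+a\,i_4).$$
These orders are pairwise distinct for $0\le i_1,\dots,i_4<a$, since
$i_3+ai_1<b$. So the substitution of $\Psi$ does not vanish identically
in $\tau$, which proves the lemma.

\bs\bs
\centerline{\bf 4. Examples}

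\bs\nin
We now obtain Theorems~1--3 by making particular choices of $V$ and $W$.
\ms\nin
{\bf 4.1.~Proof of Theorem~1.}
Consider the elliptic curves over $\Q$
$$V:\ y^2=x^3+x^2-x,\qquad W:\ y^2=x^3-2x^2+5x.$$
The curve $W$ is the quotient of $V$ by the point $(0,0)$ of order $2$.
Since $j(V)=2^{14}/5$ is not an algebraic integer, $V$ has no complex
multiplication. So $\rho_V(\de)=1$ by Proposition~(3.2). On the other
hand, $V$ and $W$ have the same Hodge numbers. They have also the same
number of points over any finite field of good reduction, because they
are isogenous over $\Q$.

Let $\fc$ and $f$ be given by Theorem~4. By Lemma~(1.3), the
corresponding number $s_0$ is a pole of the motivic zeta function, and is
not a pole of the Hodge zeta function. By Theorem~4, it is not the real
part of a pole of $Z^F_{\fc}(s)$, respectively $Z^F_f(s)$, for almost all
$p$.

It remains to treat an arbitrary $\Phi$ for $\fc$. The difference
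$Z^F_{\fc,\Phi}(s)-\Phi(0)\,Z^F_{\fc}(s)$ is the zeta function of a
Schwartz--Bruhat function vanishing near the origin. At any zero of
$\fc$ other than the origin, its $n-\ell$ generators are part of a system
of $p$-adic analytic coordinates. Hence all the poles of this difference
have real part $-(n-\ell)\ne s_0$. Theorem~1 is proved.

\ms\nin
{\bf 4.2.~Proof of Theorem~2.}
Set $S_0:=(\A^1\setminus\{0,1\})^4$. For
$\la=(\la_1,\dots,\la_4)\in S_0$, let $C_i$ be the elliptic curve
$y^2=x(x-1)(x-\la_i)$, and set
$$V_{\la}:=C_1\times C_2,\qquad W_{\la}:=C_3\times C_4.$$
The varieties $B_{\la}$ in (2.3) form a flat projective family over the
affine variety $S_0$. Embed it in $\PP^{n-1}\times S_0$, and choose
$d>n+\ga_2$ and forms $g_j\in\OO(S_0)[x_1,\dots,x_n]$ of degree $d$
generating its ideal sheaf. We get algebraic families $\fb_{\la}$ and
$f_{\la}$ with $n$, $c$, $d$, $r$ constant. Choose the linear
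combinations in Proposition~(2.5) with constant coefficients so that
(2.5.3) holds on the geometric generic fiber. Then it holds for all
$\la$ in a dense open subset $S\subset S_0$, and we get a family
$\fc_{\la}$. For each of the families $\fc_{\la}$ and $f_{\la}$, the
proof of Theorem~4 gives (0.1) for all $\la\in S$ with
$$\de_{\la}=[V_{\la}]-[W_{\la}],$$
where $s_0$ and $G(T)$ do not depend on $\la$. Spreading out a log
resolution of the generic fiber and shrinking $S$, we may assume there is
a simultaneous log resolution. By semicontinuity we may assume also that
the Milnor number of $\fc_{\la}$ is constant.

Outside a countable union of hypersurfaces of $S$, the curve $C_1$ has no
complex multiplication and is not isogenous to $C_2$, $C_3$, $C_4$. For
such $\la$, the constant term of $\rho_{C_1}(\de_{\la})$ is $1$ by
Proposition~(3.2) and the K\"unneth formula. So $s_0$ is a pole by
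Lemma~(1.3)(ii), and this happens on a Zariski-dense subset.

If $V_{\la}\cong W_{\la}$, then $s_0$ is not a pole by Lemma~(1.3)(i).
The morphism $S_0\to\A^4$ given by the $j$-invariants is finite and
surjective, so these $\la$ are Zariski-dense in $S_0$ by Lemma~(3.3), and
hence in $S$. Theorem~2 is proved.

\ms\nin
{\bf 4.3.~Proof of Theorem~3.}
For (i), apply Theorem~4 to $V=C$ and $W=\PP^1$. For a prime $p\ge 5$ of
good reduction, we have $\#C(\F_p)=p+1$ if and only if the reduction is
supersingular. The supersingular primes of an elliptic curve over $\Q$
are infinite in number by Elkies [El], and have density zero by Serre
[Se] if there is no complex multiplication.

For (ii), take $V=C$, and let $W$ be the elliptic curve $y^2=x^3-x$.
Then $s_0$ is not a pole of the Hodge zeta function by Lemma~(1.3)(i).
For $p\equiv 3\bmod 4$ we have $\#W(\F_p)=p+1$. So $s_0$ is a pole of the
$p$-adic zeta function for almost all such $p$ at which $C$ is ordinary,
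and these primes have density $1/2$. Theorem~3 is proved.

\ms\nin
{\bf 4.4.~Remarks.} (i) There are other definitions of the poles of
$Z_{\fc}(T)$, in which polynomials in $\LL$ are inverted, or only the
value $T=\LL^{-s_0}$ is considered, see [RV], [Es]. Neither change
affects the examples. When $s_0$ is a pole, we detect it at this value
by a map to the torsion-free $\Z[\LL^{\pm1}]$-module $\Z[w^{\pm1}]$.
When it is not, the corresponding denominators are absent already over
$\M$.
\ms
(ii) For the polynomial $f$, the pole is not recovered by twisting
$Z^F_f(s)$ with a nontrivial character $\chi$ of $\OO_F^*$. Indeed, the
substitution $y\mapsto\varepsilon y$ with $\varepsilon\in\OO_F^*$
multiplies the twisted integral by $\chi(\varepsilon)$, so that it
vanishes identically. We make no assertion about the local zeta functions
of $f$ at its singular points other than the origin.
\ms
(iii) The proof of Proposition~(2.5) needs more equations than
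$\dim\Si$, in order that $\Ga$ avoid $\Si$. For this reason the method
does not give isolated hypersurface singularities.
\ms
(iv) The pole $s_0$ of $Z_f(T)$ is an integer, and corresponds to the
monodromy eigenvalue $1$, in agreement with the monodromy conjecture.
The consequence of Theorem~1 for this conjecture is that, for a given
singularity, a verification at the poles of the Hodge zeta function and
of the $p$-adic zeta functions for large $p$ need not cover all the
motivic poles.

\begin{thebibliography}{ACLM}

\bibitem[ACLM]{ACLM} E.~Artal Bartolo, P.~Cassou-Nogu\`es, I.~Luengo and
A.~Melle Hern\'andez, Monodromy conjecture for some surface
singularities, Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ 35 (2002), 605--640.

\bibitem[Bi]{Bi} F.~Bittner, The universal Euler characteristic for
varieties of characteristic zero, Compos.\ Math.\ 140 (2004), 1011--1032.

\bibitem[BLSZ]{BLSZ} N.~Budur, E.~de Lorenzo Poza, Q.~Shi and H.~Zuo,
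A remarkable subset of poles of the motivic zeta function,
arXiv:2602.13508.

\bibitem[BSZ]{BSZ} N.~Budur, Q.~Shi and H.~Zuo, The monodromy conjecture
for remarkable poles, arXiv:2611.30999.

\bibitem[De]{De} J.~Denef, On the degree of Igusa's local zeta function,
Amer.\ J.\ Math.\ 109 (1987), 991--1008.

\bibitem[DL1]{DL1} J.~Denef and F.~Loeser, Caract\'eristiques
d'Euler--Poincar\'e, fonctions z\^eta locales et modifications
analytiques, J.\ Amer.\ Math.\ Soc.\ 5 (1992), 705--720.

\bibitem[DL2]{DL2} J.~Denef and F.~Loeser, Motivic Igusa zeta functions,
J.\ Algebraic Geom.\ 7 (1998), 505--537.

\bibitem[dS]{dS} M.~du Sautoy, A nilpotent group and its elliptic curve:
non-uniformity of local zeta functions of groups, Israel J.\ Math.\ 126
(2001), 269--288.

\bibitem[Ef]{Ef} A.~I.~Efimov, Some remarks on L-equivalence of algebraic
varieties, Selecta Math.\ 24 (2018), 3753--3762.

\bibitem[Ek]{Ek} T.~Ekedahl, The Grothendieck group of algebraic stacks,
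arXiv:0903.3143.

\bibitem[El]{El} N.~D.~Elkies, The existence of infinitely many
supersingular primes for every elliptic curve over $\Q$, Invent.\ Math.\
89 (1987), 561--567.

\bibitem[Es]{Es} A.~Esterov, The monodromy conjecture for high-order
poles, and norms of residue antiderivatives, arXiv:2610.22111.

\bibitem[FV]{FV} L.~Fonteyne and W.~Veys, On a generalized monodromy
conjecture for curves using differential forms, arXiv:2602.13109.

\bibitem[Mu]{Mu} M.~Musta\c{t}\u{a}, Bernstein--Sato polynomials for
general ideals vs.\ principal ideals, Proc.\ Amer.\ Math.\ Soc.\ 150
(2022), 3655--3662.

\bibitem[NX]{NX} J.~Nicaise and C.~Xu, Poles of maximal order of motivic
zeta functions, Duke Math.\ J.\ 165 (2016), 217--243.

\bibitem[Po]{Po} B.~Poonen, The Grothendieck ring of varieties is not a
domain, Math.\ Res.\ Lett.\ 9 (2002), 493--497.

\bibitem[Ro]{Ro} B.~Rodrigues, Geometric determination of the poles of
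highest and second highest order of Hodge and motivic zeta functions,
Nagoya Math.\ J.\ 176 (2004), 1--18.

\bibitem[RV]{RV} B.~Rodrigues and W.~Veys, Poles of zeta functions on
normal surfaces, Proc.\ London Math.\ Soc.\ 87 (2003), 164--196.

\bibitem[Se]{Se} J.-P.~Serre, Quelques applications du th\'eor\`eme de
densit\'e de Chebotarev, Publ.\ Math.\ IH\'ES 54 (1981), 123--201.

\bibitem[Ve]{Ve} W.~Veys, Determination of the poles of the topological
zeta function for curves, Manuscripta Math.\ 87 (1995), 435--448.

\bibitem[VZ]{VZ} W.~Veys and W.~A.~Z\'u\~niga-Galindo, Zeta functions for
analytic mappings, log-principalization of ideals, and Newton polyhedra,
Trans.\ Amer.\ Math.\ Soc.\ 360 (2008), 2205--2227.

\end{thebibliography}
\end{document}
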